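\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathsf E}
\newcommand{\Nor}{\mathsf N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\jet}{\mathscr J}
\newcommand{\ac}{\boldsymbol a}
\newcommand{\nn}{\mathbf n}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}
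\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\iso}{\Theta_r^{\mathrm{iso}}}

\title{Consistent estimation of generalized Whittle--Mat\'ern fields\\
from one or finitely many realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian fields with covariance operator $L^{-2\beta}$, where
$L=-\nabla\cdot(\ac\nabla)+\kappa^2$ on a bounded domain of $\R^d$. We ask how
many realizations, observed ever more densely in an interior window, are needed
to estimate $\beta$ and the function $\ac$ consistently when all coefficients
are unknown. Different values of $(\beta,\ac)$ give orthogonal measures, which
suggests that one realization is enough. This is false in general. Put
$\nu=2\beta-d/2$, and let $\ac\in C^{r-1}$ and $\kappa^2\in C^{r-2}$ with $r>2$.
We prove that I.~one realization suffices if $\nu<r$, whereas for $\nu>r$ and
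$d\le3$ no estimator based on one realization is consistent, even if $\ac$ is a
constant multiple of the identity; II.~for all $\beta$, two realizations suffice
in this isotropic model, and $\binom{d+2}{2}+1$ suffice for general $\ac$; and
III.~if the coefficients are merely bounded and measurable, then
$\binom{\lfloor\nu\rfloor+d}{d}+1$ realizations suffice. The positive results
hold in every dimension, for every dense sequence of sites, and with or without
measurement noise.
\end{abstract}

\noindent\emph{Keywords:} Gaussian measures; infill asymptotics;
microergodicity; rough coefficients; Whittle--Mat\'ern fields.

\section{Introduction and preliminaries}

\subsection{Introduction}

Under infill asymptotics, a parameter of a Gaussian random field can be
estimated consistently only if it is microergodic, that is, if its different
values give orthogonal measures. The converse can fail for large parameter sets
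\cite[Section~6.2]{Stein}, but it holds for the usual stationary models. The
microergodic parameters of the Mat\'ern family were determined in
\cite{Zhang,Anderes,Pillai}. Castruccio \cite{Cas1,Cas2} recently identified and
estimated them for stationary fields whose spectral densities have power-law
expansions. Likelihood estimation of the smoothness is studied in
\cite{COS,KKM,SW}.

Much less is known for non-stationary models. A widely used class, which goes
back to \cite{LRL}, consists of the \emph{generalized Whittle--Mat\'ern} fields
\begin{equation}\label{eq:spde}
 L^\beta Z=\cW\quad\text{in }\cD,\qquad L=-\nabla\cdot(\ac\nabla)+\kappa^2 .
\end{equation}
Here $\cD\subset\R^d$ is bounded, $\cW$ is white noise, and
$\nu:=2\beta-d/2>0$ is the smoothness parameter. The functions $\ac$ and
$\kappa$ model local anisotropy and range \cite{FLSR}. Bolin and Kirchner
\cite{BK} characterized equivalence of the laws of these fields for $C^\infty$
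coefficients. In particular, they showed that $(\beta,\ac)$ is microergodic in
every dimension, and that for $d\le3$ a change of $\kappa$ in the interior gives
an equivalent measure. They put this forward as a step towards consistent
estimation of $\beta$ and $\ac$.

In this work we address the estimation problem, with $\beta$, $\ac$ and $\kappa$
all unknown. The data are $m$ independent realizations of \eqref{eq:spde},
observed at $n$ sites that become dense in a window $\cO\Subset\cD$, and $m$
stays fixed as $n\to\infty$. We prove the following.
\begin{enumerate}[label=\Roman*.]
\item Let $\ac\in C^{r-1}$ and $\kappa^2\in C^{r-2}$ with $r>2$. If $\nu<r$,
then $(\beta,\ac)$ can be estimated consistently from one realization. If
$\nu>r$ and $d\le3$, this is impossible, already in the isotropic model
$L=\kappa^2(\cdot)-c\Delta$. There, $\beta$ cannot be estimated even if $c$ is
known, and $c$ cannot be estimated even if $\beta$ is known.
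\item Under the same regularity, and with no restriction on $\beta$ or $d$, two
realizations suffice in the isotropic model and $\binom{d+2}{2}+1$ suffice in
general.
\item For bounded measurable coefficients and $\nu<k+1$, $k\in\mathbb N_0$, a
sample of $\binom{k+d}{d}+1$ realizations suffices.
\end{enumerate}
Thus, for every finite $r$ and $d\le3$, there are smoothness values at which the
nuisance function $\kappa$ prevents estimation of the two microergodic numbers
$\beta$ and $c$. The obstruction applies to every method, including maximum
likelihood. A second realization removes it. Replicates are often used to fit
non-stationary models in practice \cite{ILSM}, and these results show that they
can be necessary even with unlimited spatial resolution.

The threshold can be seen in the identity $\Delta Z/Z=\kappa^2-(LZ)/Z$, valid
for $c=1$. The last term has smoothness at most $\nu-2$, so it may be confused
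with $\kappa^2$ when $\nu-2>r-2$. The difficulty in proving this is that the
confusing $\kappa$ has to be independent of the noise $\cW$. With two
realizations one can eliminate $\kappa^2$ from the identity. Its roughness
reappears, however, at every further order of differentiation. Result~II says
that these further orders cost no further realizations.

The positive half of I is in the tradition of increment-based estimation for
smoothly non-stationary processes \cite{BCIJ,AC}. To the best of our knowledge,
the other statements have no published counterpart for \eqref{eq:spde}. The
closest result for rough coefficients is due to Chen and Sanz-Alonso \cite{CS}.
They estimate a different object, the precision matrix at $n$ sites, for local
precision operators of known integer order, and they use of the order of
$(\log n)^d$ realizations. Like them, we regress across realizations on local
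stencils. The number $\binom{d+2}{2}$ in II has the same origin as the count in
the work of Bal and Uhlmann \cite{BU}, who recover elliptic coefficients, up to
a gauge, from the second-order jets of finitely many solutions of the
homogeneous equation. Our lower bound is related in spirit to the masking of a
variance by a rough mean in regression \cite{WBCL}. Other borrowed techniques
are credited where they occur.

The paper is organized as follows. Section~\ref{sec:gauss} contains three
general lemmas on Gaussian vectors. In Section~\ref{sec:wm} we combine them with
elliptic regularity theory and prove III, I and II, in this order.
Section~\ref{sec:disc} discusses what remains open. Appendix~\ref{app:known}
states the results that we take from the literature, and
Appendix~\ref{app:paths} treats sample regularity and discretization.

\subsection{Preliminaries and notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of a
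Hilbert space, which is $L_2$ unless stated otherwise. Operator norms are also
denoted by $\|\cdot\|$, and $P_X$ is the orthogonal projection onto $X$. The
spaces $C^\vartheta$ and $H^t$ are H\"older and Sobolev spaces, and $\cO\Subset\cD$
means that the closure of $\cO$ is a compact subset of $\cD$. A white noise on a
Hilbert space $E$ is a centered Gaussian family $(\cW(y))_{y\in E}$ with
covariance $(y,y')$. The total variation distance between the laws of two random
elements is $\TV$. A statement holds \emph{with high probability} if its
probability tends to one. A function $\psi\in C_c^\infty(\R^d)$ has \emph{order
$k$} if it is orthogonal to all polynomials of degree at most $k$. These
polynomials form a space of dimension $N_k:=\binom{k+d}{d}$, and we put
$N_{-1}:=0$. Constants $C$ may depend on the model and on the point under
consideration, but not on the scale.

\section{Three lemmas on Gaussian vectors}\label{sec:gauss}

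\subsection{Regression across realizations}

Let $\cW=(\cW_0,\dots,\cW_N)$ be independent white noises on $E$. For $y\in E$
and an $N$-dimensional subspace $X\subset E$, let
\[
 T(y,X):=\dist\bigl(\cW(y),\{\cW(e):e\in X\}\bigr),
\]
the distance being taken in $\R^{N+1}$. Let $\xi$ be a standard normal variable.

\begin{lemma}\label{lem:regress}
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $T(y,X)$ has the law of $\|(\Id-P_X)y\|\,|\xi|$.
\item Let $I$ be finite. For $z\in I$, suppose that $P_{X_{z,\ell}}\to0$
strongly and $(\Id-P_{X_{z,\ell}})y_{z,\ell}\to g_z$ as $\ell\to0$, where
$\|g_z\|=\sigma>0$. If $\chi$ is continuous and $|\chi|\le1$, then
\[
 \limsup_{\ell\to0}\EE\Bigl|\frac1{|I|}\sum_{z\in I}
 \chi\bigl(T(y_{z,\ell},X_{z,\ell})\bigr)-\EE\chi(\sigma|\xi|)\Bigr|^2
 \le\frac1{\sigma^2|I|^2}\sum_{z,z'\in I}|(g_z,g_{z'})| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an orthonormal basis $(e_i)$ of $X$, the matrix $(\cW_p(e_i))_{p,i}$ is
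standard Gaussian. Its columns have a unit normal $\nn\in\R^{N+1}$, which is, up
to sign, an almost everywhere continuous function of the matrix. We have
$T(y,X)=|\nn\cdot\cW((\Id-P_X)y)|$, and the two factors are independent. This
gives (i).

In (ii), the matrices for $z\in I$ and the vectors
$\cW((\Id-P_{X_{z,\ell}})y_{z,\ell})$ are jointly Gaussian with bounded
variances. All covariances between a matrix and a vector tend to zero, because
$P_{X_{z,\ell}}g_{z'}\to0$. Along subsequences the distances therefore converge
jointly in law to $|\nn_z\cdot\cW(g_z)|$, with $(\nn_z)_z$ independent of
$(\cW(g_z))_z$. Given the normals, the variables $\nn_z\cdot\cW(g_z)$ are jointly
Gaussian with variance $\sigma^2$ and correlations bounded by
$|(g_z,g_{z'})|/\sigma^2$. By the Hermite expansion, the same bound holds for the
correlations of any functions of them, and (ii) follows.
\end{proof}

\subsection{Approximation from small sets}

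\begin{lemma}\label{lem:small}
Let $G_M\sim\Nor(0,\Sigma_M)$ in $\R^M$, with $\sup_M\|\Sigma_M\|<\infty$ and
$M^{-1}\tr\Sigma_M\to\sigma^2$. Then $M^{-1/2}|G_M|\to\sigma$ in probability. If
$\cK_M\subset\R^M$ is covered by $e^{o(M)}$ balls of radius $o(\sqrt M)$, then
\[
 M^{-1/2}\dist(G_M,\cK_M)\ge\sigma-o_P(1),
\]
uniformly over sets that obey the same covering bounds.
\end{lemma}

\begin{proof}
The variance of $|G_M|^2$ is $2\tr\Sigma_M^2=O(M)$. For a center $y\ne0$ of the
covering, $|G_M-y|^2\ge|G_M|^2-(G_M,y/|y|)^2$. By a union bound, the maximum of
the last term over all centers is $o_P(M)$.
\end{proof}

\subsection{Masking by a random covariance}

The next lemma constructs a random vector whose law barely changes when any
member of a whole family of Gaussian vectors is added to it. The dimension
matters only through its logarithm.

\begin{lemma}\label{lem:mask}
Let $E',E$ be Euclidean spaces, and let $T_1,\dots,T_K\colon E'\to E$ be linear
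with $\sum_k\|T_k\|^2\le\eps^2$, where $0<\eps\le1/2$. There is a random vector
$\zeta$ in $E$, whose law is a mixture of centered Gaussian laws with covariances
at most $2\Id$, such that
\[
 \TV\Bigl(\zeta+\sum_ku_kT_k\eta,\ \zeta\Bigr)
 \le\eps+2\dim(E)\,e^{-1/(8\eps^2)}
 \qquad\text{for all }u\in\R^K,\ |u|\le1 .
\]
Here $\eta$ is standard Gaussian in $E'$ and independent of $\zeta$.
\end{lemma}

\begin{proof}
For $g\in\R^{K\times K}$ put
$B(g):=\frac12\sum_{k,l}g_{kl}(T_kT_l^*+T_lT_k^*)$. Let $Q_g:=\Nor(0,\Id+B(g))$
if $\|B(g)\|\le1$, and $Q_g:=\Nor(0,\Id)$ otherwise. Let $g$ have independent
$\Nor(0,\eps^{-2})$ entries, and let $\zeta$ have conditional law $Q_g$. Since
$\eps^{-2}\sum_{k,l}\|T_k\|^2\|T_l\|^2\le\eps^2$, inequality \eqref{eq:tropp}
gives $\PP(\|B(g)\|>1/2)\le2\dim(E)e^{-1/(8\eps^2)}$.

The added vector has covariance $B(uu^\top)$, of norm at most $\eps^2$. On the
event $\|B(g)\|\le1/2$, the conditional law of the sum is thus exactly
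$Q_{g+uu^\top}$. Finally, $\TV(g+uu^\top,g)\le\eps$, because $uu^\top$ has
Frobenius norm at most one.
\end{proof}

\section{Estimation for generalized Whittle--Mat\'ern fields}\label{sec:wm}

\subsection{Setting and overview of the results}

Let $\cD\subset\R^d$ be bounded and open. The set $\Theta$ consists of all
$\theta=(\beta,\ac,\kappa)$ such that $\beta>d/4$, $\kappa\in L_\infty(\cD)$, and
$\ac\in L_\infty(\cD)^{d\times d}$ is symmetric and uniformly positive definite.
The operator $L$ is defined by its quadratic form on $H^1_0(\cD)$. Its
eigenvalues satisfy $\lambda_j\ge j^{2/d}/C$, so that
$\mu_\theta:=\Nor(0,L^{-2\beta})$ is a Gaussian measure on $L_2(\cD)$. Its samples
are continuous in $\cD$, see Appendix~\ref{app:paths}. For $r>2$ let
\[
 \Theta_r:=\{\theta\in\Theta:\ac\in C^{r-1}_{\mathrm{loc}}(\cD),\
 \kappa^2\in C^{r-2}_{\mathrm{loc}}(\cD)\},\qquad
 \iso:=\{\theta\in\Theta_r:\ac\equiv c\Id\text{ for some }c>0\}.
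\]

Fix a nonempty open set $\cO\Subset\cD$ and a sequence of sites $(x_i)$ that is
dense in $\cO$. The data are
\begin{equation}\label{eq:data}
 Z_p(x_i)+\epsilon_{p,i},\qquad 0\le p<m,\quad 1\le i\le n .
\end{equation}
The $Z_p$ are independent with law $\mu_\theta$. The errors are independent of
the fields, independent and identically distributed, and centered. Their
variance is finite and unknown, and it may be zero.

\begin{definition}
Estimators $(\widehat\beta_n,\widehat\ac_n)$ based on \eqref{eq:data} are
\emph{consistent on} $\Theta'\subseteq\Theta$ if, for every $\theta\in\Theta'$,
\[
 |\widehat\beta_n-\beta|+\int_{\cO}\min\{1,|\widehat\ac_n-\ac|\}\rd x\to0
 \quad\text{in probability as }n\to\infty .
\]
\end{definition}

Table~\ref{tab} collects the conclusions of Theorems~\ref{thm:rough},
\ref{thm:one} and~\ref{thm:few}.

\begin{table}[ht]
\centering
\caption{The least number $m$ of realizations from which $(\beta,\ac)$ can be
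estimated consistently. Upper bounds hold for all $d$, lower bounds for $d\le3$.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\hline
Coefficients & $\nu<r$ & $\nu>r$\\
\hline
H\"older, isotropic ($\iso$) & $m=1$ & $m=2$\\
H\"older ($\Theta_r$) & $m=1$ & $2\le m\le\binom{d+2}{2}+1$\\
\hline
Measurable ($\Theta$) &
\multicolumn{2}{c}{$m\le\binom{\lfloor\nu\rfloor+d}{d}+1$, and $m\ge2$ if $\nu>2$}\\
\hline
\end{tabular}
\end{table}

The sites and the errors enter the positive results only through the following
lemma, which is proved in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:recon}
There are smooth functions $\widehat Z_p$ on $\R^d$, linear in the data, and
scales $\ell_n',\ell_n\to0$, depending only on the sites, with
$\log\ell_n=o(|\log\ell_n'|)$ and the following property. For all
$\theta\in\Theta$, $M>0$ and balls $B\Subset\cO$,
\[
 \|\widehat Z_p-Z_p\|_{C^0(B)}=O_P\bigl((\ell_n')^M\bigr).
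\]
If $\theta\in\Theta_r$ and $\nu>2$, the same holds in $C^2(B)$.
\end{lemma}

\subsection{Small-scale limits}

Fix $\theta\in\Theta$ and a Lebesgue point $x\in\cD$ of $\ac$. Let $L_\ell$ be
the Dirichlet operator on $(\cD-x)/\ell$ with coefficients $\ac(x+\ell\,\cdot)$
and $\ell^2\kappa^2(x+\ell\,\cdot)$. Functions of $L_\ell$ act on $L_2(\R^d)$ by
restriction and extension by zero. Let $L_0:=-\nabla\cdot(\ac(x)\nabla)$ on
$\R^d$. For $\varphi\in C_c^\infty(\R^d)$ write
$f(\varphi;x,\ell):=\int f(x+\ell y)\varphi(y)\rd y$. By a change of variables,
\begin{equation}\label{eq:scaling}
 \ell^{-\nu}Z(\varphi;x,\ell)=\cW(L_\ell^{-\beta}\varphi)
 \quad\text{in law, jointly in }\varphi .
\end{equation}

\begin{lemma}\label{lem:strong}
Let $F\colon[0,\infty)\to\R$ be bounded, have finitely many discontinuities, and
vanish at infinity. Then $F(L_\ell)\to F(L_0)$ strongly as $\ell\to0$. If $\ac$ is
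continuous, the center of $L_\ell$ may be replaced by any $x_\ell\to x$.
\end{lemma}

\begin{proof}
In both cases the rescaled diffusion coefficient is bounded and tends to
$\ac(x)$ in $L_{2,\mathrm{loc}}$. For $\lambda>0$ and $g\in L_2$, the functions
$(\lambda+L_\ell)^{-1}g$ are bounded in $H^1(\R^d)$. Testing with $C_c^\infty$
functions identifies each weak limit as $(\lambda+L_0)^{-1}g$. Hence the
Stieltjes transforms of the spectral measures of $g$ converge, and these
measures converge vaguely. The limit has no atoms, so
$(F(L_\ell)g,g)\to(F(L_0)g,g)$. Polarization gives weak convergence, and the same
statement for $F^2$ gives convergence of the norms.
\end{proof}

The lemma applies to $F_R(\lambda):=\lambda^{-\beta}1_{\{\lambda>R^{-2}\}}$, but
not to $\lambda^{-\beta}$. To control the low frequencies we use a lifting
familiar from the study of sums of eigenfunctions \cite{JL}. If $t$ lies in the
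range of $1_{[0,R^{-2}]}(L_\ell)$, its \emph{lift}
$u(\cdot,\tau):=\cosh(\tau\sqrt{L_\ell})\,t$ is even in $\tau$ and is a weak
solution of the elliptic equation
\begin{equation}\label{eq:lifted}
 \partial_\tau^2u+\nabla_y\cdot(\ac(x+\ell y)\nabla_yu)
 -\ell^2\kappa^2(x+\ell y)u=0 .
\end{equation}
Let $[u]_\rho$ be the root mean square of $u$ over the ball
$B_\rho\subset\R^{d+1}$ centered at the origin. Then
\begin{equation}\label{eq:liftbound}
 [u]_\rho\le C\rho^{-d/2}\cosh(\rho/R)\,\|t\| .
\end{equation}
We call \eqref{eq:lifted} with $\ell=0$ the \emph{frozen equation}. By
\eqref{eq:interior}, a sequence of solutions with $\ell\to0$ that is bounded in
$L_2(B_\rho)$ has a subsequence converging locally uniformly to a solution of the
frozen equation. The next lemma is a three-ball inequality of the type used in
\cite{Simon}. Its proof follows the compactness method of \cite{AL}.

\begin{lemma}\label{lem:three}
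Let $k\in\mathbb N_0$ and $k<\vartheta<k+1$, and put
$\langle u\rangle_\rho:=\rho^{-\vartheta}[u]_\rho$. Let $\eta\ge0$ be nonzero,
smooth and supported in the unit ball of $\R^d$. There are $\Lambda\ge4$ and
$C,\rho_0>0$ such that, for $R\ge1$ and $\ell\Lambda R\le\rho_0$, every solution of
\eqref{eq:lifted} in $B_{\Lambda R}$ that is even in $\tau$ satisfies
\[
 \langle u\rangle_R\le\tfrac14\bigl(\langle u\rangle_{R/\Lambda}
 +\langle u\rangle_{\Lambda R}\bigr),\qquad
 \langle u\rangle_1\le C\sum_{|\alpha|\le k}|(u(\cdot,0),y^\alpha\eta)|
 +\tfrac14\langle u\rangle_\Lambda .
\]
\end{lemma}

\begin{proof}
Let first $u$ be an even solution of the frozen equation in $B_\Lambda$, and let
$p$ be its Taylor polynomial of degree $k$ at the origin. With constants
independent of $\Lambda$, we have
$\sup_{B_\rho}|u-p|\le C(\rho/\Lambda)^{k+1}[u]_\Lambda$ for $\rho\le1$, and
$[p]_1\le C\Lambda^k[p]_{1/\Lambda}$. The polynomial $p$ is itself an even
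solution, so it is determined by $p(\cdot,0)$. In turn, $p(\cdot,0)$ is determined
by its inner products with the $y^\alpha\eta$, $|\alpha|\le k$. Consequently,
\[
 [u]_1\le C_0\bigl(\Lambda^k[u]_{1/\Lambda}+\Lambda^{-k-1}[u]_\Lambda\bigr),\qquad
 [u]_1\le C_0\Bigl(\sum_{|\alpha|\le k}|(u(\cdot,0),y^\alpha\eta)|
 +\Lambda^{-k-1}[u]_\Lambda\Bigr).
\]
Fix $\Lambda$ with
$2C_0\max\{\Lambda^{k-\vartheta},\Lambda^{\vartheta-k-1}\}\le1/4$. For small
$\ell$, both inequalities hold for even solutions of \eqref{eq:lifted} with
$2C_0$ in place of $C_0$. Indeed, counterexamples with $\ell\to0$ and
$[u]_\Lambda=1$ would have a limit that violates them with $C_0$. This proves the
case $R=1$. A dilation by $R$ replaces $\ell$ by $\ell R$ and gives the general
case.
\end{proof}

We can now show that rough coefficients disturb the small-scale limit of the
field in at most $N_{\lfloor\nu\rfloor}$ directions.

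\begin{proposition}\label{prop:limit}
Let $\eta\in C_c^\infty(\R^d)$ be nonnegative and nonzero.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Let $k=\lfloor\nu\rfloor$, and let $P_\ell$ be the orthogonal projection
onto $\operatorname{span}\{L_\ell^{-\beta}(y^\alpha\eta):|\alpha|\le k\}$. Then
$P_\ell\to0$ strongly, and $(\Id-P_\ell)L_\ell^{-\beta}\psi\to L_0^{-\beta}\psi$
for every $\psi$ of order $k$.
\item If $\theta\in\Theta_r$ and $\nu<r$, then
$L_\ell^{-\beta}\psi\to L_0^{-\beta}\psi$ for every $\psi$ of order
$\lfloor r\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
After multiplying $\ell$ by a constant, we may assume that $\eta$ and $\psi$ are
supported in the unit ball. Since $4\beta=2\nu+d$, a Taylor expansion of the
Fourier transform shows that a test function belongs to the domain of
$L_0^{-\beta}$ if and only if it has order $\lfloor\nu\rfloor$.

\textbf{Step 1:} $P_\ell\to0$. Let $e_\ell=L_\ell^{-\beta}\varphi_\ell$ be unit
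vectors, with $\varphi_\ell$ in the span of the $y^\alpha\eta$. We claim that
$\varphi_\ell\to0$. Otherwise $\varphi_\ell/\|\varphi_\ell\|$ has a limit point
$\varphi\ne0$ with $\sup_R\|F_R(L_0)\varphi\|<\infty$, by Lemma~\ref{lem:strong}.
Then $\varphi=p\eta$ has order $k$, where $p$ is a polynomial of degree at most
$k$. This gives $\int p^2\eta=0$, a contradiction. For $g\in L_2$ we now have
\[
 |(g,e_\ell)|\le\|1_{[0,R^{-2}]}(L_\ell)g\|+R^{2\beta}\|g\|\|\varphi_\ell\| .
\]
Letting $\ell\to0$ and then $R\to\infty$ shows that $(g,e_\ell)\to0$. Hence
$P_\ell g\to0$.

\textbf{Step 2:} A growth bound. Fix $\vartheta\in(\nu,k+1)$, and take $\Lambda$
and $\rho_0<\dist(x,\partial\cD)$ from Lemma~\ref{lem:three}. Let $J$ be maximal
with $\ell\Lambda^J\le\rho_0$. For $\|w\|\le1$ put $f:=L_\ell^{-\beta}w$ and
$t_j:=1_{[0,\Lambda^{-2j}]}(L_\ell)f$, and let $u_j$ be the lift of $t_j$. We have
$\|t_j-t_{j+1}\|\le\Lambda^{2\beta(j+1)}$ and $\|t_J\|\le C\ell^{-2\beta}$. By
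\eqref{eq:liftbound},
\begin{equation}\label{eq:blocks}
 [u_j-u_{j+1}]_{\Lambda^j}+[u_j-u_{j+1}]_{\Lambda^{j+1}}\le C\Lambda^{j\nu}
 \quad(0\le j<J),\qquad [u_J]_{\Lambda^J}\le C\Lambda^{J\nu}.
\end{equation}
Suppose that $P_\ell w=0$, that is, $(f,y^\alpha\eta)=0$ for $|\alpha|\le k$. As
$\|f-t_0\|\le1$, this implies $|(t_0,y^\alpha\eta)|\le C$. For
$b_j:=\langle u_j\rangle_{\Lambda^j}$, Lemma~\ref{lem:three} and
\eqref{eq:blocks} give
\[
 b_0\le\tfrac14b_1+C,\qquad b_j\le\tfrac14(b_{j-1}+b_{j+1})+C\quad(0<j<J),
 \qquad b_J\le C .
\]
Therefore $\max_jb_j\le2C$, uniformly in $\ell$ and $w$.

\textbf{Step 3:} Proof of (i). Fix $j\ge1$. Along any sequence $\ell\to0$, with
$w$ as in Step~2, a subsequence of $u_j$ converges locally uniformly to a
solution $u$ of the frozen equation with $[u]_{\Lambda^j}\le C\Lambda^{j\vartheta}$.
Taylor's formula yields $|(u(\cdot,0),\psi)|\le C\Lambda^{j(\vartheta-k-1)}$. Since
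$(t_j,\psi)=(w,L_\ell^{-\beta}\psi-F_{\Lambda^j}(L_\ell)\psi)$, we obtain
\[
 \limsup_{\ell\to0}\bigl\|(\Id-P_\ell)\bigl(L_\ell^{-\beta}\psi
 -F_{\Lambda^j}(L_\ell)\psi\bigr)\bigr\|\le C\Lambda^{j(\vartheta-k-1)} .
\]
By Step~1 and Lemma~\ref{lem:strong},
$(\Id-P_\ell)F_{\Lambda^j}(L_\ell)\psi\to F_{\Lambda^j}(L_0)\psi$. Now let
$j\to\infty$.

\textbf{Step 4:} Proof of (ii). Let $\nu<\vartheta'<r$. By the Schauder estimate
\eqref{eq:interior}, a solution of \eqref{eq:lifted} in $B_R$ satisfies
$|(u(\cdot,0),\psi)|\le CR^{-\vartheta'}[u]_R$ if $2\le R\le\rho_0/\ell$. The bounds
\eqref{eq:blocks} hold for every $\|w\|\le1$. Summing them gives
$|(t_j,\psi)|\le C\Lambda^{j(\nu-\vartheta')}$ for $1\le j\le J$, and we conclude
as in Step~3.
\end{proof}

\subsection{Measurable coefficients}\label{sub:rough}

Given $k\in\mathbb N_0$, fix nonzero smooth functions $\eta\ge0$ and $\psi$,
supported in the unit ball, with $\psi$ of order $k$. The vector $v$ ranges over
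the sums of two, possibly equal, coordinate vectors, and $v_0$ is one of them.
For $\nu<k+1$ put
\begin{equation}\label{eq:sigma}
 \sigma_v(x)^2:=\|L_0^{-\beta}\partial_v\psi\|^2=v^\top\Gamma(\beta,\ac(x))v,\qquad
 \Gamma(\beta,a):=\int_{\R^d}
 \frac{\omega\omega^\top|\mathcal F\psi(\omega)|^2}{(\omega^\top a\omega)^{2\beta}}\rd\omega,
\end{equation}
where $\mathcal F$ is the unitary Fourier transform.

\begin{lemma}\label{lem:invert}
There is a Borel map $\Psi$ with $\Psi(\nu,(\sigma_v(x))_v)=\ac(x)$ whenever
$0<\nu<k+1$, and $\Psi$ is continuous at all such arguments.
\end{lemma}

\begin{proof}
The numbers $\sigma_v(x)$ determine $\Gamma$ by polarization. The function
$t\mapsto t^{-2\beta}$ is strictly decreasing and $\mathcal F\psi\neq0$ almost
everywhere. Thus $\tr[(\Gamma(\beta,a)-\Gamma(\beta,a'))(a-a')]<0$ for positive
definite $a\ne a'$. The map $(\beta,a)\mapsto(\beta,\Gamma(\beta,a))$ is therefore
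continuous and injective. By invariance of domain it is a homeomorphism onto an
open set. Use its inverse on that set, and put $\Psi:=\Id$ elsewhere.
\end{proof}

For $-1\le i\le k$, let $T_v^i(x,\ell)$ be the distance in $\R^{N_i+1}$ from the
vector $(Z_p(\partial_v\psi;x,\ell))_{0\le p\le N_i}$ to the span of the vectors
$(Z_p(y^\alpha\eta;x,\ell))_{0\le p\le N_i}$, $|\alpha|\le i$. In particular,
$T_v^{-1}=|Z_0(\partial_v\psi;x,\ell)|$. Let $\widehat T^i_v$ be the same quantity
computed from the $\widehat Z_p$. We estimate the smoothness at the finer scale
$\ell_n'$ and the coefficient at the coarser scale $\ell_n$:
\begin{equation}\label{eq:est}
 \widehat\nu:=\operatorname*{median}_{x\in\cO}
 \frac{\log\widehat T^k_{v_0}(x,\ell_n')}{\log\ell_n'},\qquad
 \widehat\sigma_v(x):=\operatorname*{median}_{z\in\{1,\dots,K_n\}^d}
 \frac{\widehat T_v^{\,\widehat\imath}(x+\ell_nz,\ell_n)}
 {\ell_n^{\widehat\nu}\operatorname{median}|\xi|}.
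\end{equation}
The first median refers to Lebesgue measure. The index $\widehat\imath$ is
$\lfloor\widehat\nu+|\log\ell_n'|^{-1/2}\rfloor$, truncated to $\{0,\dots,k\}$, and
$K_n\to\infty$ are powers of two with $K_n\ell_n\to0$. Finally,
\begin{equation}\label{eq:final}
 \widehat\beta:=\widehat\nu/2+d/4,\qquad
 \widehat\ac(x):=\Psi\bigl(\widehat\nu,(\widehat\sigma_v(x))_v\bigr).
\end{equation}
Here and below, an undefined estimate is given an arbitrary fixed value.

\begin{theorem}\label{thm:rough}
Let $d\in\mathbb N$ and $k\in\mathbb N_0$. The estimator \eqref{eq:final}, which
uses $\binom{k+d}{d}+1$ realizations, is consistent on
$\{\theta\in\Theta:\nu<k+1\}$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Discretization. Let $x\in\cO$ be a Lebesgue point. For a nonzero
test function $\varphi$, we have
$\|L_\ell^{-\beta}\varphi\|\ge\|F_1(L_\ell)\varphi\|\to\|F_1(L_0)\varphi\|>0$. Hence,
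on each finite-dimensional space of test functions and for small $\ell$,
\begin{equation}\label{eq:twosided}
 C^{-1}\|\varphi\|\le\|L_\ell^{-\beta}\varphi\|\le C\ell^{-2\beta}\|\varphi\| .
\end{equation}
Fix $z\in\R^d$ and $\ell\in\{\ell_n',\ell_n\}$, and multiply the vectors that
define $T^i_v(x+\ell z,\ell)$ by $\ell^{-\nu}$. By \eqref{eq:scaling} and
\eqref{eq:twosided}, their entries are $O_P(\ell^{-2\beta})$, and the least
singular value of the matrix of spanning vectors is bounded away from zero in
probability. Lemma~\ref{lem:recon} therefore gives
$\widehat T_v^i(x+\ell z,\ell)-T^i_v(x+\ell z,\ell)=o_P(\ell^\nu)$.

\textbf{Step 2:} The smoothness. By Lemma~\ref{lem:regress}(i),
$\ell^{-\nu}T^k_{v_0}(x,\ell)$ has the law of $s_\ell|\xi|$, where $s_\ell$ is the
distance from $L_\ell^{-\beta}\partial_{v_0}\psi$ to the span of the
$L_\ell^{-\beta}(y^\alpha\eta)$, $|\alpha|\le k$. As $\ell\to0$, the numbers
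$s_\ell$ are bounded above by Proposition~\ref{prop:limit}(i), since
$k\ge\lfloor\nu\rfloor$. They are bounded below by \eqref{eq:twosided}, since a
nonzero function of order $k$ is not in the span of the $y^\alpha\eta$. Thus
$\log((\ell_n')^{-\nu}\widehat T^k_{v_0}(x,\ell_n'))=O_P(1)$ for almost every $x$.
By Fatou's lemma and dominated convergence, the expected measure of the set of
$x\in\cO$ where this quantity exceeds $M$ in modulus tends to zero as
$n\to\infty$ and then $M\to\infty$. It follows that
$\widehat\nu-\nu=O_P(1/|\log\ell_n'|)$. In particular,
$\ell_n^{\widehat\nu-\nu}\to1$ in probability, and
$\widehat\imath=\lfloor\nu\rfloor$ with high probability.

\textbf{Step 3:} The coefficient. Let $\chi$ be Lipschitz with $|\chi|\le1$. Put
\[
 A_{K,n}(x):=K^{-d}\sum_{z\in\{1,\dots,K\}^d}
 \chi\bigl(\ell_n^{-\widehat\nu}\widehat T_v^{\,\widehat\imath}(x+\ell_nz,\ell_n)\bigr),
 \qquad A(x):=1_{\cO}(x)\,\EE\chi(\sigma_v(x)|\xi|).
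\]
For fixed $K$, apply Proposition~\ref{prop:limit}(i) to the translates of $\eta$
and $\partial_v\psi$ by $z$. It verifies the assumptions of
Lemma~\ref{lem:regress}(ii) with $g_z=(L_0^{-\beta}\partial_v\psi)(\cdot-z)$, and
$(g_z,g_{z'})\to0$ as $|z-z'|\to\infty$. Using Steps~1 and~2, and then
integrating over $x$, we find
\[
 \lim_{K\to\infty}\limsup_{n\to\infty}\EE\int_\cO|A_{K,n}-A|\rd x=0 .
\]
If $K\le K_n$ is a power of two, then $A_{K_n,n}$ is an average of translates of
$A_{K,n}$ by vectors of length at most $\sqrt dK_n\ell_n\to0$. Translation is
continuous in $L_1(\R^d)$. Applying this to $A$ and $1_\cO$, we conclude that
$\EE\int_\cO|A_{K_n,n}-A|\rd x\to0$.

Let $\chi$ run through a countable class that determines weak convergence. Every
subsequence has a further subsequence along which, almost everywhere in $x$ and
almost surely, the empirical laws behind $A_{K_n,n}(x)$ converge to the law of
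$\sigma_v(x)|\xi|$. That law has a unique median. Hence
$\widehat\sigma_v\to\sigma_v$ in measure with respect to $\mathrm dx\otimes\PP$, and
Lemma~\ref{lem:invert} completes the proof.
\end{proof}

\begin{corollary}\label{cor:orth}
If $\theta,\widetilde\theta\in\Theta$ have different values of $(\beta,\ac|_\cO)$,
then the laws $\mu_\theta|_\cO$ and $\mu_{\widetilde\theta}|_\cO$ of the restricted
fields are orthogonal.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rough}, suitable finite powers of the two laws are
orthogonal. So the laws are not equivalent, and two Gaussian measures are either
equivalent or orthogonal.
\end{proof}

\subsection{The threshold for one realization}

Corollary~\ref{cor:orth} separates any two models. We now show that one
realization need not separate two families of models. Embed $\overline\cD$ in a
flat torus $\T$, put $A:=1-\Delta$ on $\T$, and write $\|\cdot\|_s$ for the norm of
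$C^s(\T)$. The first step removes both the boundary and the fractional power of
the rough operator.

\begin{lemma}\label{lem:reduce}
Let $d\le3$, $\nu>2$, $c>0$ and $s>\max\{0,2\beta-4\}$. Let $\|q\|_s$ be small
enough, and let $\theta$ be given by $\beta$, $\ac=c\Id$ and $\kappa^2=c(1+q)$. Then
$\mu_\theta|_\cO$ is equivalent to the law of the restriction to $\cO$ of
\[
 (A+q)^{-1}(1+G),\qquad G\sim\Nor(0,c^{-2\beta}A^{2-2\beta}).
\]
\end{lemma}

\begin{proof}
Let $Q$ denote $1+q-\Delta$, either on $\cD$ with Dirichlet conditions or on $\T$.
We localize by finite propagation speed, as in \cite{CGT}. Take an even Schwartz
function $\phi\ge0$ with integral one whose Fourier transform is supported in
$(-\rho,\rho)$, where $\rho:=\dist(\cO,\partial\cD)$. The function
$F:=\phi*(1+t^2)^{-2\beta}$ is positive, and $F(t)=t^{-4\beta}(1+O(t^{-2}))$ as
$t\to\infty$. The eigenvalues of $Q$ satisfy $\sum_j\lambda_j^{-2}<\infty$ because
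$d\le3$. By the Feldman--H\'ajek theorem, $\Nor(0,Q^{-2\beta})$ and
$\Nor(0,F(\sqrt Q))$ are equivalent. Now $F(\sqrt Q)$ is a superposition of the
operators $\cos(\tau\sqrt Q)$, $|\tau|<\rho$. These act in the same way for $\cD$
and for $\T$ on functions supported in $\cO$. So $\mu_\theta|_\cO$ is equivalent to
the restriction of $\Nor(0,c^{-2\beta}(A+q)^{-2\beta})$.

The latter measure is the law of $(A+q)^{-1}U$ with
$U\sim\Nor(0,c^{-2\beta}(A+q)^{2-2\beta})$. For $1\le\eta\le\max\{1,\beta-1\}$ we
have $0\le2\eta-2<s$, so multiplication by $q$ has norm at most $C\|q\|_s$ on
$H^{2\eta-2}(\T)$. Since $A^{-1}$ is Hilbert--Schmidt, the operator
\[
 A^{\eta-1}(A+q)A^{-\eta}-\Id=(A^{\eta-1}qA^{1-\eta})A^{-1}
\]
is Hilbert--Schmidt with small norm. By Lemma~\ref{lem:BK}, the laws of $U$ and
$G$ are equivalent. By the Cameron--Martin theorem, so are those of $G$ and
$1+G$.
\end{proof}

\begin{theorem}\label{thm:one}
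Let $r>2$.
\begin{enumerate}[label={\normalfont\Roman*.}]
\item In every dimension, there is an estimator based on one realization that is
consistent on $\{\theta\in\Theta_r:\nu<r\}$.
\item Let $d\le3$ and $c_0,c_1>0$. Let $\nu_i=2\beta_i-d/2$ satisfy
$\nu_0,\nu_1>r$ and $|\nu_0-\nu_1|<1/2$. Let $\theta_i(q)\in\iso$ be given by
$\beta_i$, $\ac=c_i\Id$ and $\kappa^2=c_i(1+q)$. On every small ball around zero in
$C^{r-2}(\T)$ there is a probability measure $\Pi$ such that the mixtures
\[
 \overline\mu_i:=\int\mu_{\theta_i(q)}|_\cO\;\Pi(\mathrm dq),\qquad i=0,1,
\]
are not orthogonal. If $(\beta_0,c_0)\ne(\beta_1,c_1)$, then no estimator based on
one realization is consistent at all $\theta_0(q)$ and $\theta_1(q)$ with $q$ in
this ball. This remains true if the whole path on $\cO$ is observed without
error.
\end{enumerate}
\end{theorem}

\begin{proof}
For I, take $k=\lfloor r\rfloor$ and use $\widehat T^{-1}_v$ in both parts of
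\eqref{eq:est}. The proof of Theorem~\ref{thm:rough} applies with $N=0$ in
Lemma~\ref{lem:regress}, and with part (ii) of Proposition~\ref{prop:limit} in
place of part (i).

We turn to II. Put $H:=\min\{\nu_0,\nu_1\}-2$. Since
$2\beta_i-4\le\nu_i-5/2<H$, we can choose a non-integer $s$ and numbers $s',t$
with
\[
 \max\{r-2,\,2\beta_0-4,\,2\beta_1-4\}<s<s'<H,\qquad s+d/2<t<s+2 .
\]
In model $i$, let $G$ be the field of Lemma~\ref{lem:reduce} for $(\beta_i,c_i)$.

\textbf{Step 1:} A change of unknown. For complex-valued $F$ in a small ball
$\|F\|_s<\delta_0$, put $\Phi(F):=(A+F)^{-1}1$ and $w(F):=1/\Phi(F)$. We have
$\Phi(0)=1$, and $A^{-1}$ maps $C^s$ boundedly to $C^{s+2}$. By the Neumann series,
$\Phi$ and $w$ are bounded holomorphic maps into $C^{s+2}$. Moreover,
\begin{equation}\label{eq:lip}
 \|w(F)-w(F')\|_{L_2}\le C\|F-F'\|_{H^{-2}} .
\end{equation}
Indeed, $\Phi(F)-\Phi(F')=-(A+F)^{-1}((F-F')\Phi(F'))$. Multiplication by a $C^2$
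function is bounded on $H^{-2}$, and $(A+F)^{-1}\colon H^{-2}\to L_2$ is bounded by
duality. The point of the definition is that
\begin{equation}\label{eq:F}
 F=q-w(F)G\quad\Longrightarrow\quad\Phi(F)=(A+q)^{-1}(1+G),
\end{equation}
and that $\Phi$ is the same map in both models.

\textbf{Step 2:} Splitting the product. We use a variant of Bony's paraproduct
\cite{Bony}. Write $G=\sum_{j\ge0}G_j$, where $G_0$ has frequencies $|\omega|\le1$
and $G_j$ has frequencies $2^{j-1}<|\omega|\le2^j$. The $G_j$ are independent. Let
$S_j$ be the dilates of a smooth even Fourier multiplier, equal to one for
$|\omega|\le2^{j-4}$ and to zero for $|\omega|\ge2^{j-3}$. Put
$w_j(F):=S_jw(S_jF)$ if $\|S_jF\|_s<\delta_0$, and $w_j(F):=0$ otherwise. Then
$\|w_j(F)\|_{H^2}\le C_1$ for all $j$ and $F$. For an integer $J$, to be chosen
last, let
\[
 N(F,G):=\sum_{j\ge J}w_j(F)G_j,\qquad R(F,G):=w(F)G-N(F,G),
\]
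and $|G|_J:=\sum_{j\ge0}2^{js}\|G_j\|_\infty+\|\sum_{j<J}G_j\|_{H^t}$. On a fixed
small ball of functions $F$ we have, with $C$ independent of $J$,
\begin{equation}\label{eq:NR}
 \|N(F,G)\|_s+\|R(F,G)\|_{H^t}\le C|G|_J .
\end{equation}
For $N$, and for the terms of $R$ with $j<J$, this holds because $C^s$ and $H^t$ are
algebras. For $j\ge J$, the function $u_j:=w(F)-w_j(F)$ satisfies
$\|u_j\|_{H^t}\le C$, and $\|u_j\|_{L_2}\le C2^{-j(s+2)}$ by \eqref{eq:lip}. Split
$u_j$ into its dyadic frequency blocks above $2^{j+2}$ and the remainder. This
gives
\[
 \|u_jG_j\|_{H^t}\le C\bigl(\|u_j\|_{H^t}+2^{jt}\|u_j\|_{L_2}\bigr)\|G_j\|_\infty
 \le C\|G_j\|_\infty,
\]
which proves \eqref{eq:NR}. The series converge uniformly, so $N$ and $R$ are
holomorphic in $F$. By Cauchy's estimate, their derivatives in $F$ also obey
\eqref{eq:NR} on a smaller ball.

From now on all functions are real-valued. Fix a small $\delta>0$, independent of
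$J$. If $|G|_J\le\delta$ and $\|p\|_s<2\delta$, the contraction principle gives a
unique small solution $F=F(p,G)$ of
\begin{equation}\label{eq:aux}
 F=p-N(F,G).
\end{equation}
The map $K_G(p):=R(F(p,G),G)$ is continuously differentiable from this ball of
$C^s$ into $H^t$, and both $K_G$ and its derivative are bounded by $C\delta$.

\textbf{Step 3:} The prior. Let $E_j$ be the space of real trigonometric
polynomials with frequencies $2^{j-2}\le|\omega|\le2^{j+1}$, and $E_j'$ that with
$2^{j-1}<|\omega|\le2^j$, both with the $L_2$ norm. Let $(b_k)$ be the real Fourier
basis, normalized in $H^2$. Then $\sum_k\|b_k\|_\infty^2<\infty$ because $d\le3$.
For $i=0,1$ and for $b_k$ of frequency at most $2^{j-3}$, define
\[
 T_{i,k}\colon E_j'\to E_j,\qquad
 T_{i,k}f:=C_12^{j(s'+d/2)}c_i^{-\beta_i}\,b_k\,A^{1-\beta_i}f .
\]
Since $2\beta_i-2\ge H+d/2$, we have $\sum_{i,k}\|T_{i,k}\|^2\le C2^{-2j(H-s')}$.
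For $j\ge J$, with $J$ large, take independent vectors $\zeta_j$ from
Lemma~\ref{lem:mask}, and put $M_j:=2^{-j(s'+d/2)}\zeta_j$. As
$\dim E_j\le C2^{jd}$, there is a summable sequence $(\eps_j)$ such that, in both
models and for every deterministic $F$,
\begin{equation}\label{eq:TV}
 \TV\bigl(M_j-w_j(F)G_j,\ M_j\bigr)\le\eps_j .
\end{equation}
The pointwise variance of $G_j$, and the conditional pointwise variance of $M_j$,
are at most $C2^{-2js'}$. Functions with frequencies $O(2^j)$ satisfy Nikolskii's
inequality $\|f\|_\infty\le C2^{jd/p}\|f\|_{L_p}$. With $p$ large, it yields
\begin{equation}\label{eq:tails}
 \sum_{j\ge J}2^{js}\,\EE\bigl(\|M_j\|_\infty+\|G_j\|_\infty\bigr)\to0
 \quad\text{as }J\to\infty .
\end{equation}
Put $M:=\sum_{j\ge J}M_j$, and let $g\sim\Nor(0,A^{-t})$, with $g$, $M$, $G$
independent. Since $t>s+d/2$, the law of $g$ is a Gaussian measure on the closure
of $C^\infty$ in $C^s$, with Cameron--Martin space $H^t$. Let $\Pi$ be the law of
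$g+M$ conditioned on $\|g+M\|_s\le C_2\delta$, where the constant $C_2\ge2$ is
specified in the next step. The same $\Pi$ serves for both models.

\textbf{Step 4:} Absolute continuity. On the event
\[
 \Omega_1:=\{\|g\|_s<\delta,\ \|M\|_s\le\delta,\ |G|_J\le\delta\}
\]
define $F:=F(g+M,G)$ and $q:=g+K_G(g+M)+M$. Then $\|q\|_s\le C_2\delta$ for a
constant $C_2$, and \eqref{eq:aux} becomes $F=q-w(F)G$. For fixed $M$ and $G$, the
map $g\mapsto g+K_G(g+M)$ differs from the identity by a contraction on the ball
$\|g\|_s<\delta$, and its derivative is invertible on $H^t$. By Ramer's theorem
(Theorem~\ref{thm:ramer}) and Fubini's theorem, the law of $(q,G)$ on $\Omega_1$ is
absolutely continuous with respect to the product of $\Pi$ and the law of $G$.
Together with \eqref{eq:F} and Lemma~\ref{lem:reduce}, this shows that in model
$i$, for Borel sets $B\subset L_2(\cO)$,
\begin{equation}\label{eq:ac}
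 \overline\mu_i(B)=0\quad\Longrightarrow\quad
 \PP\bigl(\Omega_1\cap\{\Phi(F)|_\cO\in B\}\bigr)=0 .
\end{equation}

\textbf{Step 5:} The two laws of $F$ overlap. On the whole probability space,
define recursively
\[
 F_j:=M_j-w_j\Bigl(g+\sum_{J\le l<j}F_l\Bigr)G_j\in E_j,\qquad j\ge J .
\]
On $\Omega_1$, equation \eqref{eq:aux} reads $F=g+\sum_{j\ge J}(M_j-w_j(F)G_j)$.
The $j$th term lies in $E_j$, and $S_j$ annihilates $E_l$ for $l\ge j$. By
induction the $j$th term is $F_j$, so $F=g+\sum_{j\ge J}F_j$ on $\Omega_1$.

Let $\Omega_0:=\{\|g\|_s<\delta,\ |\sum_{j<J}G_j|_J\le\delta/2\}$. This event has
positive probability and is independent of $(M_j,G_j)_{j\ge J}$. Given $\Omega_0$,
the law $\lambda$ of $(g,M_J,M_{J+1},\dots)$ is the same in both models. Applying
\eqref{eq:TV} successively, each time conditionally on the past, shows that the
law of $\mathbf F:=(g,F_J,F_{J+1},\dots)$ given $\Omega_0$ is within
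$\sum_{j\ge J}\eps_j$ of $\lambda$ in total variation. By \eqref{eq:tails} we can
choose $J$ so that this sum is at most $1/8$ and $\PP(\Omega_1\mid\Omega_0)\ge7/8$.
Then, in both models,
\[
 \PP\bigl(\Omega_1\cap\{\mathbf F\in S\}\mid\Omega_0\bigr)\ge\lambda(S)-\tfrac14
 \quad\text{for all Borel sets }S .
\]
Suppose that $\overline\mu_0(B)=\overline\mu_1(B^c)=0$. Let $S$ be the set of
sequences whose sum $F$ converges in $C^s$ and satisfies $\|F\|_s<\delta_0$ and
$\Phi(F)|_\cO\in B$. By \eqref{eq:ac}, model $0$ gives $\lambda(S)\le1/4$ and model
$1$ gives $\lambda(S^c)\le1/4$. This is impossible, so the mixtures are not
orthogonal.

Finally, a consistent estimator would give tests between the two models whose
error probabilities tend to zero for each $q$. By dominated convergence they
would tend to zero under the mixtures, which would then be orthogonal.
\end{proof}

\subsection{A number of realizations that does not depend on the smoothness}

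Theorem~\ref{thm:rough} spends one realization on each monomial of degree at most
$\nu$. For H\"older coefficients we can do better, by fitting all realizations
locally with one common differential operator.

We treat two cases together. For $\Theta_r$ let $N:=\binom{d+2}{2}$ and
$\jet f:=(\partial^\alpha f)_{|\alpha|\le2}$. For $\iso$ let $N:=1$ and
$\jet f:=f$. For a vector $f=(f_0,\dots,f_N)$ of functions, $\jet f(y)$ is the
$N\times(N+1)$ matrix with columns $\jet f_p(y)$. We write $Z=(Z_0,\dots,Z_N)$.
Decreasing $r$, we assume that $r<3$, and we put $\gamma:=(r-2)/10$.

Let $\mathfrak L(\varrho)$ be the class of operators
$\cL=-\sum_{i,j}A_{ij}\partial_i\partial_j+b\cdot\nabla+q$ with continuous
coefficients, $\varrho^{-1}\Id\le(A_{ij})\le\varrho\Id$ and $|b|,|q|\le\varrho$. In
the isotropic case we require $\cL=-\Delta+q$. By \eqref{eq:KS}, there is
$\tau(\varrho)\in(0,1]$ such that
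\begin{equation}\label{eq:osc}
 \operatorname*{osc}_{B(y,\tau(\varrho)\rho)}u\le
 \varrho^{-1}\sup_{B(y,\rho)}\bigl(|u|+\rho^2|\cL u|\bigr)
 \qquad(\cL\in\mathfrak L(\varrho),\ u\in C^2,\ \rho\le1).
\end{equation}
As $\ell\to0$, let $\varrho=\varrho(\ell)\to\infty$ so slowly that $\varrho$ and
$1/\tau(\varrho)$ are at most $|\log\ell|$.

Fix an integer $k\ge3$, a function $\psi$ as in Subsection~\ref{sub:rough}, and
$J:=3k+5$. For $x\in\cO$ put $B:=B(x,\ell)$ and
$\|f\|_\ell:=\sum_{|\alpha|\le2}\ell^{|\alpha|}\sup_B|\partial^\alpha f|$. A pair
$(\cL,f)$, with $\cL\in\mathfrak L(\varrho)$ on $B$ and $f=(f_0,\dots,f_N)$, is
\emph{admissible} if the iterates $f^{(j)}:=(\ell^2\cL)^jf$ belong to $C^2(B)$ for
$0\le j<J$, and
\[
 \|f^{(j)}\|_{C^2(B)}\le\ell^{4\gamma}\qquad(1\le j<J).
\]
Let $K:=\lceil\exp\sqrt{|\log\ell|}\,\rceil$, $M:=K^d$ and
$h=h(\ell):=\ell/K^2=\ell^{1+o(1)}$. For a function $g$ put
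\[
 Y(g):=\bigl(g(\partial_v\psi;x+hz,h)\bigr)_{z\in\{1,\dots,K\}^d}\in\R^M .
\]
For small $\ell$ this involves only the values of $g$ in $B(x,\ell/2)$. Let
$\widehat\nn$ be a measurably chosen unit vector in the kernel of
$\jet\widehat Z(x)$, and define
\begin{equation}\label{eq:S}
 S_v(x,\ell):=\inf_{(\cL,f)\text{ admissible}}\Bigl\{
 M^{-1/2}\bigl|Y\bigl(\widehat\nn\cdot(\widehat Z-f)\bigr)\bigr|
 +\ell^\gamma\|\widehat Z-f\|_\ell+\ell^{-\gamma}\sup_B|f^{(J)}|\Bigr\}.
\end{equation}
After translating $B$ to the origin, this is an infimum of continuous functions of
$(x,\widehat Z,\widehat\nn)$, so it is measurable.

\begin{proposition}\label{prop:S}
Let $\theta\in\Theta_r$, respectively $\theta\in\iso$, let $x\in\cO$, and let
$\ell\in\{\ell_n',\ell_n\}$. If $2+5\gamma<\nu<k+1$, then
$h^{-\nu}S_v(x,\ell)\to\sigma_v(x)$ in probability. If $\nu\ge k+1$, then
$S_v(x,\ell)\le\ell^{k-\gamma}$ with high probability.
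\end{proposition}

\begin{proof}
\textbf{Step 1:} A good candidate. Put $\eps:=\gamma/(2k+4)$,
$\lambda:=\ell^{\eps-1}$ and $Z^\flat:=1_{[0,\lambda^2]}(L)Z$. Let
$2+5\gamma<\nu<k+1$. Sum the bounds \eqref{eq:sample} over dyadic blocks. Up to
factors $\ell^{-o(1)}$, the quantities $\|Z-Z^\flat\|_\ell$,
$\sup_B|(\ell^2L)^JZ^\flat|$ and $\|(\ell^2L)^jZ^\flat\|_{C^2(B)}$, $j\ge1$, have
expectations at most $\lambda^{-\nu}$, $\ell^{2J}\lambda^{2J-\nu}$ and
$\ell^2+\ell^{\nu-2}$, respectively. Since $\eps\nu<\gamma/2$ and
$\eps(2J-\nu)>2\gamma$, we have with high probability
\begin{equation}\label{eq:cand}
 \|Z-Z^\flat\|_\ell\le\ell^{\nu-\gamma/2},\qquad
 \sup_B|(\ell^2L)^JZ^\flat|\le\ell^{\nu+2\gamma},\qquad
 (L,Z^\flat)\text{ is admissible}.
\end{equation}
In the isotropic case, $L$ is to be replaced by $L/c$ here. If $\nu\ge k+1$, then
\eqref{eq:sample}, and hence \eqref{eq:cand}, holds with $k$ in place of $\nu$.
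Inserting this candidate in \eqref{eq:S} proves the last assertion. We return to
the case $\nu<k+1$.

\textbf{Step 2:} The jets are nondegenerate. Suppose that
$\sum_{|\alpha|\le i}b_\alpha\partial^\alpha Z_0(x)=0$ almost surely, where $i\le2$
and $b_\alpha\ne0$ for some $|\alpha|=i$. Then the same relation holds for every
eigenfunction of $L$. For $\varphi\in L_2(\R^d)$ and
$f_\ell:=1_{[0,1]}(L_\ell)\varphi$, this gives
$\sum_\alpha b_\alpha\ell^{i-|\alpha|}\partial^\alpha f_\ell(0)=0$. By
Lemma~\ref{lem:strong} and the Schauder estimate for the lifts,
$f_\ell\to f_0:=1_{[0,1]}(L_0)\varphi$ locally in $C^2$. Thus
$\sum_{|\alpha|=i}b_\alpha\partial^\alpha f_0(0)=0$ for every $\varphi$. So the
polynomial $\sum_{|\alpha|=i}b_\alpha\omega^\alpha$ vanishes near the origin, a
contradiction. Therefore $\jet Z(x)$ has rank $N$ almost surely.

Let $\nn$ be a unit vector in the kernel of $\jet Z^\flat(x)$. By
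\eqref{eq:sample}, $Z^\flat$ is bounded in probability in $C^{2+5\gamma}$ near $x$.
Also, by \eqref{eq:cand}, $\jet Z^\flat(x)-\jet Z(x)=O_P(\ell^{4\gamma})$. For
large $C$ and small $\ell$, the following thus holds on an event that is determined
by $Z^\flat$ and has probability as close to one as we wish:
\begin{equation}\label{eq:jets}
 \text{on $B$, the $N$th singular value of $\jet Z^\flat$ is at least $1/C$, and }
 |\jet(\nn\cdot Z^\flat)|\le C\ell^{4\gamma}.
\end{equation}
Moreover, $\widehat\nn=\pm\nn+O_P(\ell^{4\gamma})$.

Let $\mathscr F$ be the set of admissible pairs with
$\|Z^\flat-f\|_\ell\le\ell^{\nu-\gamma}$ and $\sup_B|f^{(J)}|\le\ell^{\nu+\gamma}$.
It depends on $Z^\flat$ only. With high probability it contains the candidate of
Step~1, and, since $h=o(\ell)$, also every pair for which the expression in
\eqref{eq:S} is at most $(\sigma_v(x)+1)h^\nu$. Uniformly on $\mathscr F$, replacing
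$(\widehat Z,\widehat\nn)$ by $(Z,\nn)$ changes the first term of \eqref{eq:S} by
$O_P(\ell^{\nu+3\gamma})=o_P(h^\nu)$.

\textbf{Step 3:} The set $\mathscr F$ is small. Assume \eqref{eq:jets}. For
$(\cL,f)\in\mathscr F$ put $V:=(\nn\cdot f,f^{(1)},\dots,f^{(J-1)})$. As
$|\jet f-\jet Z^\flat|\le C\ell^{\nu-2-\gamma}\le C\ell^{4\gamma}$, the $N$th
singular value of $\jet f$ is bounded below, and $|\jet V|\le C\ell^{4\gamma}$ on
$B$. Take a second pair $(\widetilde\cL,\widetilde f)\in\mathscr F$. There is a
function $e\colon B\to\R^N$ with $\ell^2(\cL-\widetilde\cL)=e^\top\jet$. From
\[
 e^\top\jet\widetilde f=f^{(1)}-\widetilde f^{(1)}-\ell^2\cL(f-\widetilde f)
\]
we get $|e|\le C(|V-\widetilde V|+\varrho\,\ell^{\nu-\gamma})$ pointwise. Next,
\[
 \ell^2\cL(V-\widetilde V)=\bigl(\ell^2\cL V-\ell^2\widetilde\cL\widetilde V\bigr)
 -e^\top\jet\widetilde V,\qquad
 \ell^2\cL V=(\nn\cdot f^{(1)},f^{(2)},\dots,f^{(J)}).
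\]
The factor $|\jet\widetilde V|\le C\ell^{4\gamma}$ turns the error
$\varrho\,\ell^{\nu-\gamma}$ into one below $\ell^{\nu+\gamma}$, and we obtain
\begin{equation}\label{eq:diffineq}
 |\ell^2\cL(V-\widetilde V)|\le C\bigl(|V-\widetilde V|+\ell^{\nu+\gamma}\bigr)
 \quad\text{on }B .
\end{equation}

We deduce a covering bound by a squeezing argument, of the kind used for
attractors in \cite{Lad}. Let $T:=\lfloor\log_2\ell^{-\nu-\gamma}\rfloor$ and
$B^t:=B(x,\ell-t\ell/(2T))$ for $0\le t\le T$. Diameters refer to the supremum norm,
maximized over components. The set of all $V$ has diameter at most one on $B^0$.
Suppose that a subset has diameter at most $2^{-t}$ on $B^t$, where $t<T$. By
\eqref{eq:osc} and \eqref{eq:diffineq}, the difference of two of its elements
oscillates by at most $C\varrho^{-1}2^{-t}\le2^{-t-2}$ on each ball of radius
$\tau(\varrho)\ell/(2T)$ centered in $B^{t+1}$. Cover $B^{t+1}$ by
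$C|\log\ell|^{2d}$ such balls, and classify the elements by their values at the
centers, to precision $2^{-t-2}$. This splits the subset into at most
$\exp(C|\log\ell|^{2d})$ classes of diameter at most $2^{-t-1}$ on $B^{t+1}$.

After $T$ steps, the functions $\nn\cdot f$ fall into
$\exp(C|\log\ell|^{2d+1})=e^{o(M)}$ classes of diameter at most
$2\ell^{\nu+\gamma}=o(h^\nu)$ on $B(x,\ell/2)$. Thus
\[
 \cK:=\bigl\{h^{-\nu}Y(\nn\cdot(f-Z^\flat)):(\cL,f)\in\mathscr F\bigr\}
\]
satisfies the covering assumption of Lemma~\ref{lem:small}.

\textbf{Step 4:} The remaining noise. Given $Z^\flat$, the vector
$G:=h^{-\nu}Y(\nn\cdot(Z-Z^\flat))$ has the law of $h^{-\nu}Y(Z_0-Z_0^\flat)$. For
fixed $R\ge4$ write $G=G'+G''$, where $G'$ comes from the spectrum of $L$ above
$(hR)^{-2}$. The translates of $\partial_v\psi$ by $z\in\mathbb Z^d$ have bounded
overlap, so by \eqref{eq:scaling} the covariance matrix of $G'$ has norm at most
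$CR^{4\beta}$. By Lemma~\ref{lem:strong} with moving centers, its diagonal entries
tend uniformly to $\|F_R(L_0)\partial_v\psi\|^2$. This tends to $\sigma_v(x)^2$ as
$R\to\infty$.

To bound the coordinate $z$ of $G''$, center $L_h$ at $x+hz$. Let $\|w\|\le1$ and
$R\le\rho\le(h\lambda)^{-1}$. Let $t$ be the part of $L_h^{-\beta}w$ with spectrum in
a given subset of $((2\rho)^{-2},\rho^{-2}]$, and let $u$ be its lift, so that
$[u]_\rho\le C\rho^\nu$. Let $u_0$ solve the equation frozen at $x+hz$ in
$B_{\rho/2}$, with the boundary values of $u$. After a dilation to the unit ball,
the coefficients of the two equations differ by $O(h\rho)$, and $u$ and $\nabla u$
are bounded by $C\rho^\nu$ on $B_{1/2}$. By \eqref{eq:max},
$\sup|u-u_0|\le Ch\rho^{\nu+1}$. Taylor's formula for $u_0$ now gives
$|(t,\partial_v\psi)|\le C(\rho^{\nu-k-1}+h\rho^{\nu+1})$. Summing over dyadic $\rho$
and taking the supremum over $w$, we see that the standard deviation of each
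coordinate of $G''$ is at most
\[
 CR^{\nu-k-1}+Ch(h\lambda)^{-\nu-1}=CR^{\nu-k-1}+o(1),
\]
because $(h\lambda)^{-1}=\ell^{-\eps-o(1)}$ and $\eps(\nu+1)<1$.

Apply Lemma~\ref{lem:small} to $G'$, conditionally on $Z^\flat$, and let
$R\to\infty$. We obtain
\[
 M^{-1/2}|G|=\sigma_v(x)+o_P(1),\qquad
 M^{-1/2}\dist(G,\cK)\ge\sigma_v(x)-o_P(1).
\]
For the candidate of Step~1, the last two terms in \eqref{eq:S} are $o_P(h^\nu)$, so
the first relation gives $h^{-\nu}S_v\le\sigma_v(x)+o_P(1)$. By Step~2, the second
relation gives the matching lower bound.
\end{proof}

\begin{theorem}\label{thm:few}
Let $d\in\mathbb N$ and $r>2$.
\begin{enumerate}[label={\normalfont\Roman*.}]
\item There is an estimator based on two realizations that is consistent on
$\iso$.
\item There is an estimator based on $\binom{d+2}{2}+1$ realizations that is
consistent on $\Theta_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
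Fix $x_0\in\cO$. For each $k\ge3$, use \eqref{eq:final} with
\[
 \widehat\nu_k:=\frac{\log S_{v_0}(x_0,\ell_n')}{\log h(\ell_n')},\qquad
 \widehat\sigma_v(x):=h(\ell_n)^{-\widehat\nu_k}S_v(x,\ell_n),
\]
where $\widehat\nu_k:=\infty$ if the infimum vanishes. If $2+5\gamma<\nu<k+1$, then
Proposition~\ref{prop:S} gives $\widehat\nu_k-\nu=O_P(1/|\log\ell_n'|)$, and hence
$\widehat\sigma_v(x)\to\sigma_v(x)$ in probability for every $x\in\cO$. By
Lemma~\ref{lem:invert} and dominated convergence, the $k$th estimator is
consistent in this range.

Let $\widehat k$ be the least $k\in\{3,\dots,n\}$ with $\widehat\nu_k\le k-1$, and
let $\nu>2+5\gamma$. By the last assertion of Proposition~\ref{prop:S}, each
$k\le\nu-1$ is rejected with high probability, whereas $k=\lceil\nu\rceil+2$ is
accepted. So $\widehat k$ selects, with high probability, one of finitely many
consistent estimators. This gives an estimator that is consistent for all
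$\nu>2+5\gamma$.

It remains to combine it with the estimator of Theorem~\ref{thm:one}.I, which is
consistent for $\nu<r=2+10\gamma$. Let $\widehat\nu$ be the smoothness estimate of
the latter. If $\nu\ge r$, then $Z_0\in C^\vartheta_{\mathrm{loc}}$ for all
$\vartheta<r$. Hence $T^{-1}_{v_0}(x,\ell)=O_P(\ell^\vartheta)$ and
$\widehat\nu\ge r-o_P(1)$. We use the estimator of Theorem~\ref{thm:one}.I if
$\widehat\nu\le2+7\gamma$, and the one constructed above otherwise. For every $\nu$,
the selected estimator is with high probability one that is consistent at
$\theta$.
\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:few} settle the isotropic model away from the
threshold.

\begin{corollary}
Let $d\le3$ and $r>2$, and let $I\subseteq(0,\infty)$ be nonempty. The least number
of realizations that allows consistent estimation on $\{\theta\in\iso:\nu\in I\}$
is one if $I\subseteq(0,r)$, and two if $I$ contains a point larger than $r$.
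\end{corollary}

\section{Discussion}\label{sec:disc}

For generalized Whittle--Mat\'ern fields, $(\beta,\ac)$ is microergodic at every
level of regularity. Whether one realization reveals it depends on how the
smoothness of the field compares with that of the coefficients. The $C^\infty$
setting of \cite{BK} lies on the favorable side of the threshold for all $\beta$,
whereas no class $\Theta_r$ does when $d\le3$. The failure in
Theorem~\ref{thm:one}.II occurs on an event of positive probability on which the
field stays away from zero. It does not need large or wild coefficients, since
$\kappa^2$ is arbitrarily close to a constant in $C^{r-2}$.

Several questions remain open. We have not decided the borderline case $\nu=r$, and
the lower bound is proved only for $d\le3$ and for windows that avoid the boundary.
We do not claim that the counts $\binom{d+2}{2}+1$ and
$\binom{\lfloor\nu\rfloor+d}{d}+1$ are optimal. In particular, we do not know
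whether a count independent of $\nu$ exists for measurable coefficients. Finally,
our estimators are designed to decide when consistent estimation is possible, and
their scales tend to zero very slowly. We have obtained neither rates of
convergence nor consistency of the maximum likelihood estimator.

\appendix
\section{Results from the literature}\label{app:known}

\subsection{Elliptic estimates}

Let $u$ be a weak solution of $-\nabla\cdot(a\nabla u)+qu=0$ in the unit ball, where
$a$ is bounded and uniformly elliptic and $q$ is bounded. For $\rho<1$,
\begin{equation}\label{eq:interior}
 \|u\|_{H^1(B_\rho)}+\|u\|_{C^\vartheta(B_\rho)}\le C\|u\|_{L_2(B_1)}
\end{equation}
holds for some $\vartheta>0$, by the estimates of Caccioppoli and De Giorgi--Nash
\cite[Theorem~8.24]{GT}. If $a\in C^{r-1}$ and $q\in C^{r-2}$, it holds for all
$\vartheta<r$, by Schauder theory \cite[Chapter~6 and Section~8.11]{GT}. The
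constants depend only on $\rho$, $\vartheta$, the dimension and the corresponding
bounds on the coefficients. If $u\in H^1_0(B_{1/2})$ and
$-\nabla\cdot(a\nabla u)=\nabla\cdot f+g$, then \cite[Theorem~8.16]{GT}
\begin{equation}\label{eq:max}
 \sup|u|\le C(\sup|f|+\sup|g|).
\end{equation}
For $\cL\in\mathfrak L(\varrho)$, $u\in C^2$ and $\rho,\tau\le1$, the
Krylov--Safonov estimate \cite[Corollary~9.24]{GT} gives $C,\alpha>0$, depending only
on $d$ and $\varrho$, with
\begin{equation}\label{eq:KS}
 \operatorname*{osc}_{B(y,\tau\rho)}u\le C\tau^\alpha
 \sup_{B(y,\rho)}\bigl(|u|+\rho^2|\cL u|\bigr).
\end{equation}

\subsection{Gaussian measures}

For the theorems of Feldman--H\'ajek and Cameron--Martin we refer to \cite{Bog}. If
$B_k$ are symmetric $n\times n$ matrices with $\|\sum_kB_k^2\|\le\sigma^2$, and the
$\xi_k$ are independent standard normal variables, then \cite[Theorem~4.1]{Tropp}
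\begin{equation}\label{eq:tropp}
 \PP\Bigl(\Bigl\|\sum_k\xi_kB_k\Bigr\|\ge t\Bigr)\le2n\,e^{-t^2/(2\sigma^2)} .
\end{equation}
The following statement is \cite[Lemma~2.2(i)]{BK}, combined with the
Feldman--H\'ajek theorem.

\begin{lemma}\label{lem:BK}
Let $A$ and $\widetilde A$ be self-adjoint and positive definite with compact
inverses, and let $b\ge1$. Suppose that $A^{\eta-1}\widetilde AA^{-\eta}-\Id$ is
Hilbert--Schmidt with operator norm less than one, for all
$\eta\in\{1,\dots,\lfloor b\rfloor\}\cup\{b\}$. Then $\Nor(0,A^{-2\gamma})$ and
$\Nor(0,\widetilde A^{-2\gamma})$ are equivalent for every $\gamma\in(0,b]$ for which
the covariances have finite trace.
\end{lemma}

\begin{theorem}[Ramer \cite{Ramer}]\label{thm:ramer}
Let $\mu$ be a centered Gaussian measure with full support on a separable Banach
space $X$, with Cameron--Martin space $H$. Let $U\subset X$ be open, and let
$K\colon U\to H$ be continuously Fr\'echet differentiable. Suppose that $T=\Id+K$ is
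a homeomorphism of $U$ onto an open set, and that $\Id+DK(x)|_H$ is invertible on $H$
for all $x\in U$. Then, for Borel sets $S\subset U$, we have $\mu(S)=0$ if and only if
$\mu(T(S))=0$.
\end{theorem}

Ramer also assumes that $x\mapsto DK(x)|_H$ is continuous into the
Hilbert--Schmidt operators. This is automatic here. For a bounded operator
$S\colon X\to H$, the squared Hilbert--Schmidt norm of $S|_H$ equals
$\int\|Sx\|_H^2\,\mu(\mathrm dx)\le C\|S\|^2$.

\section{Sample regularity and proof of Lemma~\ref{lem:recon}}\label{app:paths}

Let $B\Subset\cD$ be a ball. Put $\vartheta_0:=r$ if $\theta\in\Theta_r$, and otherwise
let $\vartheta_0$ be the De Giorgi--Nash exponent. Applying \eqref{eq:interior} to
lifts, on balls of radius comparable to $2^{-j}$, gives
\[
 \|1_{[0,4^j]}(L)w\|_{C^\vartheta(B)}\le C2^{j(\vartheta+d/2)}\|w\|,
 \qquad 0\le\vartheta<\vartheta_0 .
\]
Let $Q_j$ be the spectral projection of $L$ onto any subset of $(4^{j-1},4^j]$, or of
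$[0,1]$ if $j=0$. For $i\in\mathbb N_0$, the operator $L^{i-\beta}Q_j$ maps $L_2(\cD)$
to $C^\vartheta(B)$ with norm at most $C2^{j(2i+\vartheta-\nu)}$. This norm bounds the
mean-square H\"older norm of the Gaussian field $L^iQ_jZ$. Kolmogorov's criterion
loses an arbitrarily small amount of regularity, and it yields
\begin{equation}\label{eq:sample}
 \EE\|L^iQ_jZ\|_{C^\vartheta(B)}\le C_\eps2^{j(2i+\vartheta-\nu+\eps)},
 \qquad 0\le\vartheta<\vartheta_0,\quad\eps>0 .
\end{equation}
In particular, $Z\in C^\vartheta_{\mathrm{loc}}(\cD)$ almost surely for
$\vartheta<\min\{\nu,\vartheta_0\}$.

\begin{proof}[Proof of Lemma~\ref{lem:recon}]
Partition $\R^d$ into cubes of side $b_n$. Since the sites are dense, we can let
$b_n\to0$ so slowly that every cube contained in $\cO$ holds at least $1/b_n$ of the
first $n$ sites. On such a cube let $\overline Z_p$ be the average of the
observations of $Z_p$ in it, and put $\overline Z_p:=0$ elsewhere. The averaged
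errors have variance $O(b_n)$, and $Z_p$ is locally H\"older continuous. So
$\overline Z_p-Z_p$ is $O_P(b_n^\vartheta)$ in $L_1$ of every compact subset of $\cO$,
for some $\vartheta>0$.

Let $\widehat Z_p$ be the convolution of $\overline Z_p$ with a mollifier of width
$\delta_n:=1/|\log b_n|$. The mollification of $\overline Z_p-Z_p$ has $C^2(B)$ norm
$O_P(\delta_n^{-d-2}b_n^\vartheta)=O_P(\delta_n)$. The mollification of $Z_p$ differs
from $Z_p$ by $O_P(\delta_n^{\vartheta'})$ in $C^0(B)$, for some $\vartheta'>0$, and
also in $C^2(B)$ if $\theta\in\Theta_r$ and $\nu>2$. It remains to put
$\ell_n':=1/|\log\delta_n|$ and $\ell_n:=1/|\log\ell_n'|$.
\end{proof}

\end{document}
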